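\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\numberwithin{equation}{section}

\title{The $N$-colored manifold model at 2-loop order\\ and at order $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $O(N)$ field theory was extended by Wiese and Kardar to a gas of closed
self-avoiding manifolds with $N$ colors and internal dimension $D$. They found
its exponent $\nu$ at 1-loop order and at $N=\infty$. We carry both results one
order further. First, we calculate the $1/N$ correction to $\nu$ for all $0<D<2$
and all embedding dimensions between the lower and upper critical lines. We also
obtain the fractal dimension of a single manifold and the correction-to-scaling
exponent at this order. All three follow from one Mellin transform of the
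Gaussian correlator on the $D$-sphere. Second, we show that these results fix the
complete $N$-dependence of the 2-loop renormalization group functions. This gives
the three exponents to order $\E^2$ for arbitrary $N$, in terms of the known
coefficients for a single membrane and three explicit one-dimensional integrals.
For $D=1$ we recover the $1/N$ and 2-loop exponents of the $O(N)$ model.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known analytically about the critical $O(N)$ model comes from two
expansions, one about four dimensions \cite{Wilson} and one in powers of $1/N$
\cite{Abe,AbeHikami,Ma}. Both have been carried to high order (for reviews see
Refs.~\cite{Zinn,Henriksson}). They reorganize the same diagrams, so that each
determines some of the coefficients of the other \cite{Gracey}.

The $O(N)$ model is also a gas of repelling loops with fugacity $N$
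\cite{Symanzik}, whose limit $N\to0$ is the self-avoiding polymer \cite{deGennes}.
Polymers in turn are the case $D=1$ of tethered manifolds with internal dimension
$D$. In $d$ embedding dimensions, self-avoidance of such a manifold can be treated
by an expansion in \cite{KN}
\begin{equation}
\E=2D-\nu_0 d\ ,\qquad \nu_0=\frac{2-D}{2}\ .
\end{equation}
David, Duplantier and Guitter proved that this expansion is renormalizable
\cite{DDG}, and David and Wiese carried it to two loops \cite{DW,WD}.

Wiese and Kardar \cite{WK,WK2} joined the two generalizations in a gas of
$N$-colored $D$-dimensional spheres. With the abbreviations
\begin{equation}\label{abbr}
e=\frac{\E}{D}\ ,\qquad a=\frac{D}{2-D}\ ,\qquad
A=\frac{1}{2-D}\frac{\Gamma(a)^2}{\Gamma(2a)}\ ,\qquad \kappa=4(1+A)\ ,
\end{equation}
their main result reads
\begin{equation}\label{oneloop}
\nu=\nu_0\left[1+\frac{n+2}{n+\kappa}\,e+O(e^2)\right] .
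\end{equation}
Here $n=c(D)N$, and $c(D)$ normalizes the sum over sizes. They also showed that
$\nu=D/(d-2a)$ at $N=\infty$, between the critical lines $d_l=2a$ and $d_u=4a$. To
our knowledge neither result has been extended to higher order for $N\neq0$ and
$D\neq1$. A direct attack looks difficult. For $N=0$ the 2-loop diagrams already
require multi-dimensional numerical integration, and for $N\ne0$ entire curved
manifolds can shrink to a point inside a diagram.

In this article we avoid most of this work by first solving the model at order
$1/N$, where only the two-point function on the sphere is needed. The result,
Eqs.~(\ref{yt}), (\ref{yw}) and (\ref{yf}), holds to all orders in $\E$. Together
with the case $N=0$ it accounts for every 2-loop diagram. We thus arrive at
\begin{equation}\label{central}
\boxed{\;\frac{\nu_0}{\nu}=1-\frac{n+2}{n+\kappa}\,e
+\frac{(n+\kappa)(T_0+T_1n)-(n+2)(B_0+B_1n)}{(n+\kappa)^3}\,e^2+O(e^3)\;}
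\end{equation}
with
\begin{equation}\label{B1T1}
B_1=2-4L_2-8AL_1\ ,\qquad T_1=3+2L_0-4L_2+4A(L_0-L_1)\ .
\end{equation}
The functions $L_i(D)$ are given in Eqs.~(\ref{L}) and (\ref{m}). The constants
$B_0$ and $T_0$ belong to the single membrane, and follow from Refs.~\cite{DW,WD}
through Eq.~(\ref{B0T0}).

We define the model in Sec.~\ref{s:model}, and analyze the density correlations of
the free gas in Sec.~\ref{s:bubble}. In Sec.~\ref{s:free} we read off two exponents
from the logarithms in the free energy, as Abe and Hikami did for the specific heat
of the $O(N)$ model \cite{AbeHikami}. Section~\ref{s:fractal} gives the fractal
dimension $d_f$ of one manifold. It differs from $D/\nu$ when $N\neq0$, as is known
for loops \cite{KNV,KW}. Equation~(\ref{central}) is derived in Sec.~\ref{s:two},
and its dependence on the measure for the sizes in Sec.~\ref{s:measure}.
Section~\ref{s:limits} treats the limits $D\to1$, $d\to d_l$ and $D\to2$.
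Appendices \ref{a:sphere} and \ref{a:laurent} contain the integrals on the sphere.
Appendix~\ref{a:power} classifies the divergences, and Appendix~\ref{a:flow}
rederives the results of Sec.~\ref{s:free} from explicit counter-terms.

The derivation is perturbative, with non-integer $D$ defined by analytic
continuation. As in Ref.~\cite{WK}, we take the model to be renormalizable for
$N\neq0$. We support this by power counting, and verify it for the free energy at
order $1/N$, but do not prove it to all orders. We make no numerical
extrapolations.

\section{The gas of $N$-colored manifolds}\label{s:model}

We keep the normalizations of Ref.~\cite{WK}. Let
$S_D=2\pi^{D/2}/\Gamma(D/2)$ and $\int_x=S_D^{-1}\int\rmd^Dx$. A free manifold has
the Hamiltonian and correlator
\begin{equation}
\Ha_0=\frac1{2-D}\int_x\frac12(\nabla r)^2\ ,\qquad
C(x,y)=\frac1{2d}\left\langle (r(x)-r(y))^2\right\rangle ,
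\end{equation}
and $C\simeq|x-y|^{2-D}$ at short distances. In embedding space we use
$\int_r=(4\pi)^{-d/2}\int\rmd^dr$, $\int_q=\pi^{-d/2}\int\rmd^dq$ and
$\tilde\delta^d(r)=\int_q\exp(iq\cdot r)$. In the variables
\begin{equation}\label{pz}
p=|q|^{2a}\ ,\qquad z=\frac d{2a}=2-e\ ,\qquad\text{one has}\qquad
\int_q=\frac1{a\Gamma(d/2)}\int_0^\infty\frac{\rmd p}p\,p^z\ .
\end{equation}
The range $d_l<d<d_u$ is $1<z<2$.

We measure internal volumes with $\rmd\Omega_x=(2D/S_D)\,\rmd^Dx$, which is the
arc length for $D=1$. Consider a sphere of volume $\Omega$, and let $2v$ be the
fraction of it that is closer to $x$ than $y$ is. For a random point $y$, the
variable $v$ is uniform on $[0,\frac12]$. We write
\begin{equation}\label{h}
C(x,y)=\left[\Omega\,h(v)\right]^{1/a}\ ,\qquad
h(v)=v\left[1-Dv+O(v^2)+O(v^{2/D})\right] .
\end{equation}
The function $h$ is given in closed parametric form in Appendix~\ref{a:sphere}.
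For a loop it is $v(1-v)$.

The manifolds form a grand canonical ensemble. One with volume $\Omega$ and
position $r_0$ has the weight
\begin{equation}\label{weight}
\lambda\,\frac{\rmd\Omega}\Omega\,\Omega^{-z}\,\frac{\rmd^dr_0}{(4\pi)^{d/2}}\ ,
\qquad\lambda=\frac{Dn}2\ ,
\end{equation}
times the normalized Gaussian measure for its shape. This equation defines $n$ in
what follows. We shall find that it agrees at $\E=0$ with the parameter $c(D)N$ of
Eq.~(\ref{oneloop}). For $D=1$, it gives the $O(N)$ model with $n=N$ in any
dimension. The chemical potential and the self-avoidance act on the total density,
\begin{equation}
\Ha_{\rm int}=\int_r\left[t_0\rho+\frac w2\rho^2\right] ,\qquad
\rho(r)=\sum_i\int\rmd\Omega_x\,\tilde\delta^d(r-r_i(x))\ .
\end{equation}
The bare coupling of Ref.~\cite{WK} is $b_0=2D^2w$.

We decouple the interaction by a field $\sigma$, with $\sigma-t_0$ imaginary. The
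sum over the number of manifolds then exponentiates. With $u=\lambda w$,
\begin{align}
\mathcal Z&=\int\mathcal D\sigma\,\exp\left\{\lambda\int_r\frac{(\sigma-t_0)^2}{2u}
+\lambda W[\sigma]\right\} ,\label{Z}\\
W[\sigma]&=\int\frac{\rmd\Omega}\Omega\,\Omega^{-z}\int_{r_0}
\left\langle\exp\left(-\int\rmd\Omega_x\,\sigma(r(x))\right)\right\rangle .
\end{align}
At fixed $u$, the $1/n$ expansion is the loop expansion of Eq.~(\ref{Z}). For
$1<z<2$ the divergences at small $\Omega$ are a constant and a shift of $t_0$.
Dropping them, $W=\Gamma(-z)t^z$ per unit volume for a uniform field $\sigma=t$.

We study three exponents. The correlation length diverges as
$\xi\sim(t_0-t_c)^{-\nu/D}$. A manifold in the critical gas has radius
$R\sim\Omega^{1/d_f}$. The approach of the coupling to its fixed point gives
corrections of relative size $\xi^{-\omega}$. It is convenient to set
\begin{equation}
y_t=\frac{D}{2a\nu}=\frac{\nu_0}\nu\ ,\qquad y_f=\frac{d_f}{2a}\ ,\qquad
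y_\omega=\frac\omega{2a}\ .
\end{equation}

\section{Density correlations of the free gas}\label{s:bubble}

The second derivative of $W$ at $\sigma=t$ is, in Fourier space,
\begin{equation}\label{Pi}
\Pi(q,t)=\int_0^\infty\frac{\rmd\Omega}\Omega\,\Omega^{e}\exp(-t\Omega)\,K(p\Omega)\ ,
\qquad K(Y)=2\int_0^{1/2}\!\rmd v\,\exp\left(-[Yh(v)]^{1/a}\right) .
\end{equation}
Here $K$ is the structure factor of one manifold. Its Mellin transform is
\begin{equation}\label{P}
P(\zeta)=\int_0^\infty\frac{\rmd Y}Y\,Y^\zeta K(Y)=a\Gamma(a\zeta)M(\zeta)\ ,\qquad
M(\zeta)=2\int_0^{1/2}\rmd v\,h(v)^{-\zeta}\ .
\end{equation}
The integrals converge for $0<\zeta<1$, and are continued to larger $\zeta$ in
Appendix~\ref{a:laurent}.

At large $Y$ only small $v$ contributes to $K$. By Eq.~(\ref{h}),
$\rmd v=(1+2Dh+\ldots)\,\rmd h$, so that
\begin{equation}\label{s12}
K(Y)=\frac{s_1}Y+\frac{s_2}{Y^2}+\ldots\ ,\qquad s_1=2a\Gamma(a)\ ,\qquad
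s_2=4Da\Gamma(2a)\ .
\end{equation}
The full series contains the powers $Y^{-1-j-2l/D}$ with integers $j,l\ge0$. Note
that
\begin{equation}\label{A}
s_1^2/s_2=A\ .
\end{equation}

Inverting the Mellin transform in Eq.~(\ref{Pi}) gives
\begin{equation}
\Pi(q,t)=\int\frac{\rmd\zeta}{2\pi i}\,P(\zeta)\,\Gamma(e-\zeta)\,p^{-\zeta}\,t^{\zeta-e}\ ,
\qquad0<\mathrm{Re}\,\zeta<e\ .
\end{equation}
Thus $\Pi=p^{-e}\phi(X)$ with $X=t/p$. For small $X$ we move the contour to the
right. We pass the poles of $\Gamma(e-\zeta)$, and those of $P(\zeta)$, which
correspond to the terms of Eq.~(\ref{s12}). With
\begin{equation}
P_j:=P(j+e)
\end{equation}
the result is
\begin{equation}\label{phi}
\phi(X)=P_0-P_1X+\tfrac12P_2X^2+\ldots
+s_1\Gamma(1-z)X^{z-1}+s_2\Gamma(-z)X^z+\ldots\ .
\end{equation}
The first series comes from whole manifolds of radius $1/|q|$. The second comes
from small patches of large manifolds, and contains the powers $X^{1-e+j+2l/D}$.

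\section{The free energy at order $1/N$}\label{s:free}

Let $\tau=t_0/u$. Up to terms analytic in $\tau$, the saddle point of
Eq.~(\ref{Z}) and the Gaussian fluctuations about it give the free energy density
\begin{equation}\label{f}
\frac f\lambda=\mathop{\rm ext}_t\left[\tau t-\frac{t^2}{2u}-\Gamma(-z)t^z
+\frac1{2\lambda}\int_q\ln\left(\frac1u+\Pi(q,t)\right)\right]+O(n^{-2})\ .
\end{equation}
At leading order the extremum lies at
\begin{equation}\label{gap}
\tau=\frac tu-\Gamma(1-z)\,t^{z-1}\ ,
\end{equation}
so that $t\sim\tau^{1/(z-1)}$ near the critical point. We compare Eq.~(\ref{f}) with
the scaling form
\begin{equation}\label{scaling}
f_{\rm sing}=(\tau-\tau_c)^{z/y_t}\left[f_0+f_1(\tau-\tau_c)^{y_\omega/y_t}+\ldots\right] .
\end{equation}
Corrections of order $1/n$ to the exponents appear as logarithms. Corrections to
$\tau_c$, to the amplitudes and to the analytic background give pure powers. We
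therefore need only the terms containing $\ln t$.

To find them, split the integral at a fixed $p=\Lambda$ with $\Lambda^e<uP_0/2$.
For $p>\Lambda$ the ratio $X$ is uniformly small, and only powers of $t$ arise,
whatever the ultraviolet regularization. For $p<\Lambda$ we expand
\begin{equation}
\ln\left(\frac1u+\Pi\right)=-e\ln p+\ln\phi(X)
-\sum_{m\ge1}\frac1m\left(\frac{-p^e}{u\,\phi(X)}\right)^m ,
\end{equation}
and count $\ln\phi$ as the term $m=0$. By Eq.~(\ref{phi}), each term is a series in
the powers $X^{j+k(1-e)+2l/D}$, with integers $j,k,l\geq0$, and with $l=0$ if $k=0$.
The integral $\int_t^\Lambda\rmd p\,p^{z+me-1}$ of such a power is a logarithm when
\begin{equation}
j+k(1-e)+2l/D=2+(m-1)e\ .
\end{equation}
For all but countably many $e$ this requires $k+m=1$. Since $2/D>1$, there are
exactly two solutions: the power $X^z$ for $m=0$, and the power $X^2$ for $m=1$.
(At the exceptional values of $e$ different powers of $\tau$ collide, as they do
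for $D=1$ \cite{AbeHikami}. The exponents there follow by continuity.)

The two coefficients are read off from Eq.~(\ref{phi}), using
$\Gamma(1-z)=-z\Gamma(-z)$:
\begin{equation}
[X^z]\ln\phi=\Gamma(-z)\,\frac{s_2P_0-zs_1P_1}{P_0^2}\ ,\qquad
[X^2]\,\frac1\phi=\frac{2P_1^2-P_0P_2}{2P_0^3}\ .
\end{equation}
Let us introduce
\begin{equation}\label{Phi}
\Phi=\frac{s_2}{2\lambda a\Gamma(d/2)P_0}=\frac4n\,\frac{\Gamma(2a)}{\Gamma(d/2)P_0}\ ,
\end{equation}
and
\begin{equation}
\gamma_1=\Phi\left(1-z\frac{s_1P_1}{s_2P_0}\right) ,\qquad
\gamma_2=\Phi\,\frac{2P_1^2-P_0P_2}{s_2P_0^2}\ .
\end{equation}
Keeping only the logarithmic corrections, the bracket in Eq.~(\ref{f}) becomes
\begin{equation}
\tau t-\Gamma(-z)\,t^z\left(1+\gamma_1\ln\frac t\Lambda\right)
-\frac{t^2}{2u}\left(1+\gamma_2\ln\frac t\Lambda\right) .
\end{equation}
To first order in $1/n$, the powers $t^z$ and $t^2$ are replaced by $t^{z+\gamma_1}$
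and $t^{2+\gamma_2}$. The extremum then has the form (\ref{scaling}), with
\begin{equation}
\frac z{y_t}=\frac{z+\gamma_1}{z+\gamma_1-1}\ ,\qquad
\frac{z+y_\omega}{y_t}=\frac{2+\gamma_2}{z+\gamma_1-1}\ .
\end{equation}
Hence $y_t=z-1+\gamma_1/z$ and $y_\omega=e+\gamma_2-2\gamma_1/z$, or
\begin{align}
y_t&=z-1+\Phi\left[\frac1z-\frac{s_1P_1}{s_2P_0}\right]+O(n^{-2})\ ,\label{yt}\\
y_\omega&=e+\Phi\left[\frac{2P_1^2-P_0P_2}{s_2P_0^2}+\frac{2s_1P_1}{s_2P_0}
-\frac2z\right]+O(n^{-2})\ .\label{yw}
\end{align}

Equation (\ref{yt}) holds for all $d_l<d<d_u$, where $P_0$ is positive and $P_1$ is
finite. In Eq.~(\ref{yw}) we require in addition $d>d_u-2$, which is a restriction
only for $D>1$. At $d=d_u-2$ the curvature of the sphere gives $P_2$ a pole. This is
where $\omega$ reaches the value 2, the exponent of the corrections due to the
integrated curvature $\Omega^{1-2/D}\sim R^{-2}$.

\section{The fractal dimension of a single manifold}\label{s:fractal}

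Now mark one manifold of volume $\Omega$ in the critical gas. The mean of $\sigma$
does not affect its shape. The fluctuations of $\sigma$ give it the screened
self-interaction
\begin{equation}\label{dH}
\delta\Ha=\frac1{2\lambda}\int_q\frac1{1/u+P_0p^{-e}}
\int\rmd\Omega_x\rmd\Omega_y\,\exp\big(iq\cdot[r(x)-r(y)]\big)\ .
\end{equation}
For $p\Omega\gg1$ we use the short-distance expansion of Ref.~\cite{DDG}. After
averaging over the directions of $q$ and $x-y$, the exponential becomes
\begin{equation}
\exp\left(-q^2|x-y|^{2-D}\right)
\left[1-\frac{q^2|x-y|^2}{2dD}:\!(\nabla r)^2\!:+\ldots\right] .
\end{equation}
Set $V=|x-y|^D$, so that $\rmd\Omega_y=2\,\rmd V$, and note that
$\int\rmd\Omega_x(\nabla r)^2=4D(2-D)\Ha_0$. The double integral in Eq.~(\ref{dH})
is then
\begin{equation}\label{mope}
\frac{s_1}p\,\Omega-\frac{2s_2}{d\,p^2}:\!\Ha_0\!:+\ldots\ .
\end{equation}
Its mean is $\Omega^2K(p\Omega)$, and comparison with Eq.~(\ref{s12}) shows that
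\begin{equation}\label{H0}
\langle:\!\Ha_0\!:\rangle=-d/2\ .
\end{equation}

The first term in Eq.~(\ref{mope}) shifts the chemical potential. The second,
integrated over $1/\Omega\ll p\ll\Lambda$, changes the elastic constant:
\begin{equation}
\delta\Ha=-\frac{2\Phi}d\,\ln(\Lambda\Omega):\!\Ha_0\!:\ .
\end{equation}
Therefore $R^2\sim\Omega^{1/a+2\Phi/d}$, that is,
\begin{equation}\label{yf}
y_f=1-\frac\Phi z+O(n^{-2})\ .
\end{equation}
By Eq.~(\ref{H0}), the weight $\Omega^{-z}$ changes at the same time to
$\Omega^{-z-\Phi}\sim R^{-d}$, as hyperscaling demands.

\section{Renormalization group at 2-loop order}\label{s:two}

We turn to arbitrary $n$. According to Appendix~\ref{a:power}, the poles at $e=0$
call for three renormalizations,
\begin{equation}
t_0=Z_t\,t_R\ ,\qquad\Omega_R=Z_f\,\Omega\ ,\qquad b_0=4D\,\mu^eZ_g\,g\ ,
\end{equation}
while $r$ and $n$ are left unchanged. The scale $\mu$ has the dimension of $p$. We
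use minimal subtraction and define, at fixed bare parameters,
\begin{equation}
\beta(g)=\mu\,\partial_\mu g\ ,\qquad y_{t,f}(g)=1+\mu\,\partial_\mu\ln Z_{t,f}\ .
\end{equation}
At the fixed point $g^*$, one has $t_R/\mu\propto\mu^{-y_t}$ and
$\Omega_R\mu\propto\mu^{y_f}$. The exponents are thus $y_t(g^*)$, $y_f(g^*)$ and
$y_\omega=\beta'(g^*)$. To two loops,
\begin{align}
\beta(g)&=-eg+(n+\kappa)g^2-B(n)g^3\ ,\nonumber\\
y_t(g)&=1-(n+2)g+T(n)g^2\ ,\label{RG}\\
y_f(g)&=1-2g+F(n)g^2\ .\nonumber
\end{align}
The 1-loop terms of $\beta$ and $y_t$ are those of Ref.~\cite{WK}, with $g=b/4D$.
For $n=0$, the parameter $t_0$ occurs only in the product $t_0\Omega$, so that
$Z_f=Z_t$ and $F(0)=T(0)$. The only 1-loop correction to a manifold which is
proportional to $n$ is a constant potential. It does not contribute to $Z_f$, and
this fixes the 1-loop term of $y_f$.

A connected diagram with $k$ interactions contains at most $k+1$ manifolds. The
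2-loop diagrams for $Z_t$ and $Z_f$ have two interactions and one external
manifold. Those for the coupling have three interactions and two external
manifolds. Each of the other manifolds gives a factor $n$. Hence {\em $B$, $T$ and
$F$ are polynomials in $n$ of degree at most two}.

The fixed point is $g^*=e/(n+\kappa)+Be^2/(n+\kappa)^3+O(e^3)$. Up to terms of order
$e^3$, the exponents are
\begin{align}
y_\omega&=e-\frac{B}{(n+\kappa)^2}\,e^2\ ,\label{yw2}\\
y_t&=1-\frac{n+2}{n+\kappa}\,e+\frac{(n+\kappa)T-(n+2)B}{(n+\kappa)^3}\,e^2\ ,\label{yt2}\\
y_f&=1-\frac2{n+\kappa}\,e+\frac{(n+\kappa)F-2B}{(n+\kappa)^3}\,e^2\ .\label{yf2}
\end{align}
The three coefficients of each polynomial can now be found from $n=\infty$, from
order $1/n$, and from $n=0$.

\paragraph{(1) The limit $n=\infty$.}
Here $y_\omega=e$, $y_t=1-e$ and $y_f=1$ exactly. Equation~(\ref{yw2}) shows that
$B$ has no term in $n^2$. Equations (\ref{yt2}) and (\ref{yf2}) then show the same
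for $T$ and $F$. Thus
\begin{equation}\label{lin}
B=B_0+B_1n\ ,\qquad T=T_0+T_1n\ ,\qquad F=T_0+F_1n\ .
\end{equation}

\paragraph{(2) Order $1/n$.}
In Appendix~\ref{a:laurent} we show that, up to relative errors of order $e^2$,
\begin{equation}\label{ratios}
\Phi=\frac{4e}n(1+L_0e)\ ,\qquad\frac{P_1}{P_0}=-s_1(1+L_1e)\ ,\qquad
\frac{P_2}{P_0}=-s_2(1+L_2e)\ .
\end{equation}
With $\psi=\Gamma'/\Gamma$, the constants are
\begin{align}
L_0&=a\left[\psi(2a)-\psi(1)\right]-m_0\ ,\nonumber\\
L_1&=a\left[\psi(a)-\psi(1)\right]-m_0+m_1\ ,\label{L}\\
L_2&=a\left[\psi(2a)-\psi(1)\right]-m_0+m_2\ ,\nonumber
\end{align}
where
\begin{align}
m_0&=-2\int_0^{1/2}\rmd v\,\ln h\ ,\nonumber\\
m_1&=\ln2-\int_0^{1/2}\rmd v\left(\frac1h-\frac1v\right) ,\label{m}\\
m_2&=\ln2+\frac12+\frac1D-\frac1{2D}\int_0^{1/2}\rmd v
\left(\frac1{h^2}-\frac1{v^2}-\frac{2D}v\right) .\nonumber
\end{align}
By Eq.~(\ref{h}) these integrals converge for $0<D<2$. Inserting
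Eqs.~(\ref{ratios}) and (\ref{A}) into Eqs.~(\ref{yw}), (\ref{yt}) and (\ref{yf})
gives, up to terms of order $e^3/n$ and $1/n^2$,
\begin{align}
y_\omega&=e+\frac{e^2}n\left(8AL_1+4L_2-2\right) ,\nonumber\\
y_t&=1-e+\frac en(2+4A)+\frac{e^2}n\left[1+2L_0+4A(L_0+L_1)\right] ,\label{expand}\\
y_f&=1-\frac{2e}n-\frac{e^2}n(1+2L_0)\ .\nonumber
\end{align}

The terms of order $e/n$ provide three checks, valid for every $D$.
Equations~(\ref{yw2})--(\ref{yf2}) require their coefficients to be $0$, $\kappa-2$
and $-2$, and this is what we find. They confirm both the 1-loop result
(\ref{oneloop}) and our normalization of $n$.

At order $e^2/n$, Eqs.~(\ref{yw2})--(\ref{yf2}) have the coefficients $-B_1$,
$T_1-B_1$ and $F_1$. Comparison with Eq.~(\ref{expand}) yields
\begin{align}
B_1&=2-4L_2-8AL_1\ ,\nonumber\\
T_1&=3+2L_0-4L_2+4A(L_0-L_1)\ ,\label{new}\\
F_1&=-1-2L_0\ .\nonumber
\end{align}

\paragraph{(3) The single membrane.}
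David and Wiese \cite{DW,WD} calculated the functions $\beta(b)$ to order $b^3$ and
$\nu(b)$ to order $b^2$ for an infinite self-avoiding membrane (Ref.~\cite{WD},
Sec.~12.1). Their coefficients are convergent integrals, which they evaluated
analytically at $D=1$ and numerically for $1<D<2$. The same counter-terms apply to
closed membranes (Ref.~\cite{DDG}, Sec.~6). We use only the two scheme-independent
numbers $\nu_2(D)$ and $\omega_2(D)$ defined by
\begin{equation}
\nu(b^*)=\nu_0+\frac{2\nu_0}{D\kappa}\,\E+\nu_2\,\E^2+O(\E^3)\ ,\qquad
\beta'(b^*)=\E+\omega_2\,\E^2+O(\E^3)\ .
\end{equation}
Their renormalization scale is an inverse internal length $1/L$. Corrections
therefore decay as $L^{-\beta'(b^*)}\sim R^{-\beta'(b^*)/\nu}$, which in our notation
means $y_\omega=y_t\,\beta'(b^*)/D$. Comparing with Eqs.~(\ref{yw2}) and (\ref{yt2})
at $n=0$, we get
\begin{equation}\label{B0T0}
B_0=2\kappa-D\kappa^2\omega_2\ ,\qquad
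T_0=8-2D\kappa\,\omega_2-\frac{D^2\kappa^2\nu_2}{\nu_0}\ .
\end{equation}

All coefficients in Eq.~(\ref{lin}) are now determined. Equation~(\ref{yt2}) is the
result (\ref{central}) announced in the introduction, and Eqs.~(\ref{yw2}) and
(\ref{yf2}) give $\omega$ and $d_f$ to the same order.

\section{Dependence on the measure for the sizes}\label{s:measure}

Wiese and Kardar stressed that the prefactor $c(D)$ of the sum over sizes is a
matter of choice. At two loops its dependence on $d$ matters as well. Suppose that
\begin{equation}
n=c(D)N\left[1+c_1(D)\,e+O(e^2)\right] .
\end{equation}
Re-expanding Eqs.~(\ref{yw2})--(\ref{yf2}) in terms of $c(D)N$ leaves $B_1$
unchanged, and sends $T_1\to T_1-(\kappa-2)c_1$ and $F_1\to F_1+2c_1$. By
Eq.~(\ref{new}) this is the single substitution
\begin{equation}
L_0\to L_0-c_1\ ,\qquad\text{with $L_1$ and $L_2$ fixed.}
\end{equation}
For example, Ref.~\cite{WK} writes the weight as the power $-z$ of the geometric
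volume $\int\rmd^Dx$, with a prefactor independent of $d$. This corresponds to
$c_1=\ln(S_D/2D)$, which vanishes at $D=1$.

Like $y_\omega$, the following combination does not depend on $c_1$:
\begin{equation}\label{inv}
y_t+(1+2A)\,y_f=2+2A-e
+\frac{\frac12\kappa T_0-B_0+2A(2L_1-1)\,n}{(n+\kappa)^2}\,e^2+O(e^3)\ .
\end{equation}
At first order it is independent of $N$ and $c(D)$ altogether.

\section{The limit $D\to1$ and other limits}\label{s:limits}

For $D=1$ we have $a=A=1$, $\kappa=8$, $s_1=2$, $s_2=4$ and
$M(\zeta)=\Gamma(1-\zeta)^2/\Gamma(2-2\zeta)$. It follows that $P_1/P_0=-2(d-3)$,
$P_2/P_0=4(d-3)(d-5)$ and
\begin{equation}
\Phi=\frac{4\,\Gamma(d-2)}{N\,\Gamma(d/2)\,\Gamma(2-d/2)\,\Gamma(d/2-1)^2}\ .
\end{equation}
Equations (\ref{yt}), (\ref{yw}) and (\ref{yf}) become
\begin{equation}
\frac1\nu=d-2+\frac{2(d-1)(d-2)}d\,\Phi\ ,\quad
\omega=(4-d)\left[1-\frac{2(d-1)^2}d\,\Phi\right] ,\quad
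d_f=2-\frac4d\,\Phi\ .
\end{equation}
These are the known $1/N$ exponents \cite{AbeHikami,Ma,Henriksson}, with $\nu d_f$
equal to the crossover exponent \cite{KW}. In $d=3$, for instance,
$\Phi=8/(\pi^2N)$, so that $\nu=1-32/(3\pi^2N)$ and $\omega=1-64/(3\pi^2N)$.

The integrals (\ref{m}) are elementary for $D=1$, and give $(m_0,m_1,m_2)=(2,0,1)$.
Hence $(L_0,L_1,L_2)=(-1,-2,0)$ and $(B_1,T_1,F_1)=(18,5,1)$. The polymer values
$\nu_2=15/128$ and $\omega_2=-17/16$ give $B_0=84$ and $T_0=10$. Since $2e=4-d$, we
obtain
\begin{align}
\frac1\nu&=2-\frac{N+2}{N+8}(4-d)-\frac{(N+2)(13N+44)}{2(N+8)^3}(4-d)^2+\ldots\ ,\nonumber\\
\omega&=(4-d)-\frac{3(3N+14)}{(N+8)^2}(4-d)^2+\ldots\ ,\\
d_f&=2-\frac2{N+8}(4-d)+\frac{N^2-18N-88}{2(N+8)^3}(4-d)^2+\ldots\ ,\nonumber
\end{align}
in agreement with the $O(N)$ field theory \cite{Zinn,KW}.

Next consider the lower critical line for general $D$, and set $z=1+\bar e$. From
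Eq.~(\ref{laurent}) below, $P_0\simeq s_1/\bar e$ and
$s_1P_1/s_2P_0\simeq1-(L_2-L_1)\bar e$. Then $\Phi\simeq2\bar e/(DAn)$, and
\begin{equation}
y_t=\bar e+\frac1n\left[\frac{2(L_2-L_1-1)}{DA}\,\bar e^2+O(\bar e^3)\right]+O(n^{-2})\ .
\end{equation}
At order $1/n$, neither the position of the lower critical line nor the slope of
$1/\nu$ there is corrected. For $D=1$ this reads
$1/\nu=(d-2)+(d-2)^2/N+\ldots$, as in the non-linear sigma model \cite{BZ}. The
property thus survives for $D\neq1$, although no sigma model is known in that case.

Finally, let $D\to2$ along the upper critical line. Then
$A\simeq\sqrt{\pi a}\,4^{-a}$ is exponentially small, while $L_1$ grows only like
$a\ln a$, because $h(v)\to v$. The term proportional to $n$ in the numerator of
Eq.~(\ref{inv}) is therefore exponentially small. So is the constant
$\frac12\kappa T_0-B_0$: this is equivalent to the finding of Refs.~\cite{DW,WD} that
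the 2-loop corrections to the variational value $\nu=2D/d$ are exponentially small
at $N=0$. With this accuracy Eq.~(\ref{inv}) becomes $y_t+y_f=z$, or
\begin{equation}
\frac D\nu+d_f=d\ ,
\end{equation}
through two loops and for all $N\ge0$. This relation extends the variational result
from a single membrane, where $d_f=D/\nu$, to the gas.

\appendix

\section{The correlator on the sphere}\label{a:sphere}

On a closed manifold, $\Delta C/[(2-D)S_D]$ equals a unit point source minus a
uniform background of the same total charge \cite{DDG,WK}. On the unit sphere, the
cap of opening angle $\theta$ has the volume fraction $2v$, where
\begin{equation}\label{vtheta}
v(\theta)=\frac1{2I}\int_0^\theta\rmd\varphi\,\sin^{D-1}\varphi\ ,\qquad
I=\int_0^\pi\rmd\varphi\,\sin^{D-1}\varphi\ .
\end{equation}
Gauss's law for this cap gives $C'(\theta)=(2-D)(1-2v)\sin^{1-D}\theta$. Since
$\Omega=2DI$,
\begin{equation}\label{htheta}
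h=\frac1{2DI}\left[(2-D)\int_0^\theta\rmd\varphi\,
\frac{1-2v(\varphi)}{\sin^{D-1}\varphi}\right]^a ,\qquad0\le\theta\le\pi\ .
\end{equation}
Equations (\ref{vtheta}) and (\ref{htheta}) define $h(v)$. It is increasing and
bounded. At small $\theta$, the ratio $h/v$ is a double series in $\theta^D$ and
$\theta^2$, and hence in $v$ and $v^{2/D}$. Its first terms are
\begin{equation}\label{hexp}
\frac hv=1-Dv+\frac{D(D-1)}{(4-D)(D+2)}\,\theta^2+\ldots\ ,\qquad\theta^D\simeq2DIv\ ,
\end{equation}
which establishes Eq.~(\ref{h}). For $D\to2$, the bracket in Eq.~(\ref{htheta}) is
$1+(2-D)\ln[2\sin(\theta/2)]+\ldots$, and $h\to\frac12\sin^2(\theta/2)=v$.

\section{Continuation of the Mellin transform}\label{a:laurent}

Subtracting the first two terms of $h^{-\zeta}$ at small $v$ gives
\begin{equation}\label{Mcont}
M(\zeta)=2\int_0^{1/2}\rmd v\left[h^{-\zeta}-v^{-\zeta}-D\zeta\,v^{1-\zeta}\right]
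+\frac{2^\zeta}{1-\zeta}+\frac{D\zeta\,2^{\zeta-1}}{2-\zeta}\ .
\end{equation}
This holds for $\mathrm{Re}\,\zeta<\min(3,1+2/D)$, which covers the values needed in
Eqs.~(\ref{yt}), (\ref{yw}) and (\ref{yf}). The $\theta^2$ term of Eq.~(\ref{hexp})
produces the pole at $\zeta=1+2/D$ mentioned in Sec.~\ref{s:free}. For $\zeta<2$ the
second subtraction can be omitted, and for $\zeta<1$ both. Expanding about
$\zeta=0$, 1 and 2, we find
\begin{equation}
M(e)\simeq1+m_0e\ ,\quad M(1+e)\simeq-\frac2e(1+m_1e)\ ,\quad
M(2+e)\simeq-\frac{4D}e(1+m_2e)\ ,
\end{equation}
with the $m_i$ of Eq.~(\ref{m}) and relative errors of order $e^2$. Multiplication
by $a\Gamma(a\zeta)$ yields, for either sign of $e$,
\begin{align}
P(e)&\simeq\frac1e\big(1+[a\psi(1)+m_0]\,e\big)\ ,\nonumber\\
P(1+e)&\simeq-\frac{s_1}e\big(1+[a\psi(a)+m_1]\,e\big)\ ,\label{laurent}\\
P(2+e)&\simeq-\frac{s_2}e\big(1+[a\psi(2a)+m_2]\,e\big)\ .\nonumber
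\end{align}
Together with $\Gamma(2a)/\Gamma(d/2)\simeq1+a\psi(2a)\,e$, this gives
Eqs.~(\ref{ratios}) and (\ref{L}).

\section{Power counting for $N\neq0$}\label{a:power}

We extend the power counting of Ref.~\cite{DDG} to configurations in which whole
manifolds shrink. Consider a connected set of $k$ interactions. Their end points lie
on any number of small manifolds, and in $m$ small clusters on manifolds that stay
large. Scale the small internal volumes by $s\to0$, and embedding distances by
$s^{1/2a}$.

Each interaction has two volume elements and one $\tilde\delta^d$, and scales as
$s^{2-z}=s^e$. Each small manifold has the weight (\ref{weight}), which is scale
invariant. The resulting $m$-body contact operator has $m$ volume elements and $m-1$
factors $\tilde\delta^d$. Its coefficient therefore scales as
\begin{equation}
s^{ke-m+(m-1)z}\ ,\qquad\text{which is } s^{m-2}\text{ at }e=0\ ,
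\end{equation}
regardless of the number of small manifolds. Each additional factor of $t_0$ or
$(\nabla r)^2$ costs one power of $s$. Two derivatives on a $\tilde\delta^d$ cost
$s^{1/a}$. Two further internal derivatives, or one factor of the curvature, cost
$s^{2/D}$, where $2/D>1$.

The divergent terms are thus the contact interaction for $m=2$; the operators $1$,
$t_0$ and $(\nabla r)^2$ for $m=1$; and a quadratic polynomial in $t_0$ for $m=0$.
Being local, their coefficients do not depend on the sizes or colors of the large
manifolds. The counter-term $:\!(\nabla r)^2\!:$ multiplies the elastic constant by a
factor $Z$, and by Eq.~(\ref{H0}) it multiplies the weight of a manifold by
$Z^{d/2}$. In Eqs.~(\ref{h}) and (\ref{weight}), both changes amount to
$\Omega\to Z^{-a}\Omega$. This is the renormalization $Z_f$ of Sec.~\ref{s:two}. It
leaves $\rmd\Omega/\Omega$, and hence $n$, unchanged.

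\section{Flow equations at order $1/N$}\label{a:flow}

Here we renormalize Eq.~(\ref{f}) explicitly, without using the scaling form
(\ref{scaling}). With $\varrho=\Gamma(1-z)t^{z-1}$, Eq.~(\ref{phi}) reads
$\Pi=P_0p^{-e}+Q_1/p+Q_2/p^2+\ldots$, where
\begin{equation}
Q_1=s_1\varrho-P_1t\,p^{-e}\ ,\qquad Q_2=-\frac{s_2}z\,t\varrho+\frac12P_2t^2p^{-e}\ .
\end{equation}
Define $k=\mu^e/u$ and $\bar g=1/(k+P_0)$. By Eq.~(\ref{laurent}), the following are
finite as $e\to0$ at fixed $\bar g$, $\tau$, $t$ and $p$: the leading part of the
bracket in Eq.~(\ref{f}), the sum $1/u+\Pi$, and $Q_1$ and $Q_2$. At any order in
$\bar g$, poles can then come only from the term of order $p^{-2}$ in the logarithm,
\begin{equation}\label{div}
\frac{\Phi P_0}{s_2}\int_\mu^\infty\frac{\rmd p}p\,p^{-e}
\left[\frac{Q_2}{1/u+P_0p^{-e}}-\frac{Q_1^2}{2(1/u+P_0p^{-e})^2}\right] .
\end{equation}
This expression is of order $1/n$, so we may use Eq.~(\ref{gap}) in the form
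$\varrho=t/u-\tau$. It then becomes a combination of $t^2$, $\tau t$ and $\tau^2$. It
is absorbed completely by redefining $1/u$ and $\tau$, and by an analytic term in
$f$.

The redefined parameters flow with $\ell=-\ln\mu$ at a rate given by the integrand
of Eq.~(\ref{div}) at $p=\mu$. Measuring $\tau$ in units of $\mu^{z-1}$, we find
\begin{align}
\frac{\rmd k}{\rmd\ell}&=-ek+\frac{\Phi P_0}{s_2}
\left[\bar g\left(\frac{2s_2k}z-P_2\right)+\bar g^2(s_1k-P_1)^2\right] ,\label{flowk}\\
\frac{\rmd\ln\tau}{\rmd\ell}&=z-1+\frac{\Phi P_0}{s_2}
\left[\frac{\bar g\,s_2}z+\bar g^2s_1(s_1k-P_1)\right] .\label{flowt}
\end{align}
The fixed point lies at $k=O(1/n)$. At $k=0$, Eq.~(\ref{flowt}) reproduces $y_t$ of
Eq.~(\ref{yt}), and minus the slope of Eq.~(\ref{flowk}) reproduces $y_\omega$ of
Eq.~(\ref{yw}).

We may also let $e\to0$ at fixed $\bar g$. The poles of $P_0$, $P_1$ and $P_2$ cancel
in Eq.~(\ref{flowk}), leaving
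\begin{equation}
\frac{\rmd}{\rmd\ell}\frac1{\bar g}=1+\frac4n
\left[1+\left(L_2-\tfrac12\right)\bar g+A\,(1+L_1\bar g)^2\right]+O(n^{-2})\ .
\end{equation}
The first two coefficients of the $\beta$-function are scheme independent at $e=0$.
With $\bar g\simeq ng$, Eq.~(\ref{RG}) therefore requires the right-hand side to be
$1+(\kappa-B_1\bar g+\ldots)/n$. We recover $\kappa=4(1+A)$ and
$B_1=2-4L_2-8AL_1$.

\end{document}
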